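# Superhedging American claims in continuous time without efficient friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a superhedging theorem, with attainment, for American claims in continuous-time markets with finitely many assets and proportional transaction costs that may vanish. It covers every stock market with càdlàg bid and ask prices and a strictly consistent price system, with no condition on the zeros of the spreads. The claim may be any optional process bounded from below. We also show that the classical formula in terms of ordinary stopping times, which fails in discrete time, holds in continuous Brownian markets with efficient friction. It can fail there once some exchanges are free.

## 1. Introduction

Bouchard and Temam [BT], extending Chalasani and Jha [CJ], described the endowments that superhedge an American claim in discrete time. Their model allows some exchanges to be costly and others free. They also showed that the expected formula, a supremum over stopping times and consistent price systems, is false in general.

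In continuous time, the known general theorems treat the two extreme cases separately.

* **No friction.** The duality is due to Kramkov [Kr]; see [BFO] for irregular payoffs. Hedges are stochastic integrands.
* **Efficient friction**, meaning that every round trip is costly at all times. For Kabanov's model [Ka], see Campi and Schachermayer [CS] for European claims, De Vallière, Denis and Kabanov [DDK] for càdlàg American claims, and Bouchard and Chassagneux [BC] for làdlàg ones. The proofs rest on a bound for the total variation of portfolios.

Between these extremes there is no variation bound, and one cannot switch between portfolios for free either. The best results there are those of Kühn and Molitor [KM], who construct self-financing portfolios, and Kühn [Kü], who proves a fundamental theorem of asset pricing and closedness of the set of terminal positions. Both concern one risky asset. Both restrict the zeros of the spread, excluding for instance a spread that behaves like reflected Brownian motion.

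This paper proves three results.

1. Theorem 1 is the superhedging duality, with attainment, for any number of assets and without efficient friction. To my knowledge it is the first general theorem of this kind in continuous time. Even under efficient friction it removes all path regularity from the claim.
2. Theorem 2 shows that the portfolios, defined as limits of elementary ones, obey self-financing relations with genuine stochastic integrals. Section 6 makes these explicit.
3. Theorem 3 shows that the stopping-time formula refuted in [BT] is true in continuous Brownian markets with efficient friction. An example shows that efficient friction cannot be dropped.

As in [CS, BC], a strictly consistent price system is assumed; no fundamental theorem is claimed. Our second hypothesis, (A2), is automatic in the three classes of markets in Proposition 4. We do not claim it for every discontinuous matrix of exchange rates.

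## 2. Setting and results

Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial. Stopping times take values in $[0,T]$ unless stated otherwise. Statements about processes hold outside an evanescent set. Put $\mathbb T=(\mathbb Q\cap[0,T])\cup\{T\}$ and $\mathbf 1=(1,\dots,1)\in\mathbb R^d$.

The market is given by nonempty compact convex subsets $C_t(\omega)$ of the unit simplex of $\mathbb R^d$, such that $\ell_t(v)=\min_{c\in C_t}c\cdot v$ is optional for each $v$. The solvency cone and its dual are
$$K_t=\{v:\ell_t(v)\ge0\},\qquad K_t^*=\mathbb R_+C_t .$$
Write $U\succeq U'$ if $U_t-U'_t\in K_t$ for all $t$. Efficient friction means that $K_t^*$ has nonempty interior. Here its dimension may depend on $(\omega,t)$.

### Portfolios

An *elementary portfolio* from $x\in\mathbb R^d$ is a finite sum
$$V_t=x+\sum_i\xi_i1_{\{t>\sigma_i\}},$$
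where $\sigma_i$ is a stopping time and $\xi_i\in-K_{\sigma_i}$ is bounded and $\mathcal F_{\sigma_i}$-measurable. We say that $V^n\to V$ *in value* if, almost surely, $c\cdot V^n_t\to c\cdot V_t$ for all $t$ and all $c\in C_t$.

Let $\mathcal V(x)$ be the smallest set of predictable processes that contains the elementary portfolios from $x$ and has the following property:

> If $V^n\in\mathcal V(x)$, $V^n\succeq-a\mathbf 1$ for one constant $a$, and $V^n$ converges in value to a predictable $V$, then $V\in\mathcal V(x)$.

Thus we admit finitely many trades, and limits taken under a common credit line. The definition uses no price system and depends on $P$ only through its null sets. Every member of $\mathcal V(x)$ is $\succeq-a\mathbf 1$ for some $a$.

Two processes have *the same value* if they agree against every $c\in C_t$ at every $t$. Each can then be exchanged for the other at no cost.

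### Price systems

A *local price system* $(\sigma,\rho,Y)$ consists of stopping times $\sigma\le\rho$ and a càdlàg martingale $Y$ with $Y_t\in K_t^*$ for $\sigma\le t\le\rho$. Our hypotheses are as follows.

**(A1)** There is a martingale $Z$ with $Z_t\in\operatorname{ri}K_t^*$ for all $t$ (a strictly consistent price system).

**(A2)** There are countably many local price systems $(\sigma_k,\rho_k,Y^k)$ such that, for all $t<T$, the vectors $Y^k_t$ with $\sigma_k\le t<\rho_k$ generate $K_t^*$ as a closed convex cone.

A *dual system* is a countable family of stopping times $\tau_j$ and $\mathcal F_{\tau_j}$-measurable vectors $\zeta_j\in K^*_{\tau_j}$, with $\sum_jE|\zeta_j|<\infty$, such that
$$E\Big[\sum_j\zeta_j1_{\{\tau_j>\sigma\}}\,\Big|\,\mathcal F_\sigma\Big]\in K_\sigma^*\quad\text{for every stopping time }\sigma. \tag{1}$$
These are the analogues of the dual variables of [BT]. The inequality $\tau_j>\sigma$ is strict because here exercise at a given time precedes rebalancing at that time.

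**Theorem 1.** Assume (A1) and (A2). Let $\vartheta$ be an optional $\mathbb R^d$-valued process with $\vartheta\succeq-a\mathbf 1$ for a constant $a$. There is $V\in\mathcal V(x)$ with $V\succeq\vartheta$ if and only if
$$E\sum_j\zeta_j\cdot\vartheta_{\tau_j}\le x\cdot E\sum_j\zeta_j\quad\text{for every dual system.} \tag{D}$$
If $\vartheta$ is right-continuous, dual systems with deterministic dates in $\mathbb T$ suffice.

Call a predictable $H$ *self-financing for* $(\sigma,\rho,Y)$ if $H1_{(\sigma,\rho]}$ is $Y$-integrable and the process $A$ defined on $[\sigma,\rho]$ by
$$Y_t\cdot H_t=Y_\sigma\cdot H_\sigma+\int_\sigma^tH\,dY-A_t \tag{2}$$
has the following pathwise property:
$$A_t-A_s\ge u\cdot(H_t-H_s) \tag{3}$$
whenever $\sigma\le s<t\le\rho$, $u\in\mathbb R^d$, and there is $\varepsilon>0$ such that both $Y_r+u$ and $Y_r-\varepsilon u$ lie in $K_r^*$ for all $r\in[s,t)$.

The process $A$ is predictable, because $Y\cdot H-\int H\,dY=Y_-\cdot H-(\int H\,dY)_-$. Taking $u=0$ shows that it is increasing. So (2) says that wealth equals trading gains minus costs, and (3) says that trades are charged the spread.

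**Theorem 2.** Assume (A1) and (A2), and fix any countable family of local price systems. Every $V\in\mathcal V(x)$ has the same value as a predictable $H$ that is self-financing for every member of the family.

**Theorem 3.** Let the filtration be generated by a finite-dimensional Brownian motion. Assume (A1) and efficient friction. Let $C$ be continuous in the Hausdorff metric, and let $\vartheta\succeq-a\mathbf 1$ be continuous and adapted. There is $V\in\mathcal V(x)$ with $V\succeq\vartheta$ if and only if
$$E[Y_\tau\cdot\vartheta_\tau]\le Y_0\cdot x\quad\text{for every local price system }(0,\tau,Y). \tag{S}$$

Below, $\odot$ denotes the componentwise product.

**Proposition 4.** (A1) implies (A2) in each of the following markets.

(a) *Cash and stocks.* $K_t^*$ is generated by $\{1\}\times\prod_i[\underline S^i_t,\overline S^i_t]$, where $0\le\underline S^i\le\overline S^i$ are arbitrary càdlàg adapted processes.

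(b) *Efficient friction*, with $C$ càdlàg.

(c) *Currency markets with continuous cost coefficients.* The martingale $Z$ of (A1) has positive components and $K_t^*=\mathcal A_t\odot Z_t$, where
$$\mathcal A_t=\{\alpha\in\mathbb R^d_+:\alpha^j\le(1+\lambda^{ij}_t)\alpha^i\text{ for all }i,j\}$$
and the $\lambda^{ij}\ge0$ are continuous and adapted.

In (c), $Z$ may jump. This case also includes every continuous bid-ask matrix $(\pi^{ij})$ with a continuous strictly consistent price system: put $1+\lambda^{ij}=\pi^{ij}Z^i/Z^j$.

## 3. Preliminaries

"Passing to convex combinations" means replacing $f_n$ by an element of $\operatorname{conv}(f_n,f_{n+1},\dots)$ with deterministic weights. This preserves almost sure limits. By a diagonal argument it can be done countably many times.

Besides standard martingale theory, we use three results.

* **Komlós.** An $L^1$-bounded sequence of random variables has almost surely convergent convex combinations.
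* **Helly–Komlós** [CS, Proposition 3.4]. Let $A^n$ be predictable increasing processes, not necessarily right-continuous, with $A^n_0=0$ and $\sup_nEA^n_T<\infty$. Then suitable convex combinations converge, almost surely, at every $t$.
* **Ansel–Stricker** [AS]. A stochastic integral with respect to a martingale that is bounded below by an integrable random variable is a local martingale and a supermartingale.

The next lemma selects limiting positions without any bound on the positions themselves. It uses the dimension reduction of [KS].

**Lemma 5.** There is a Borel map $\Lambda:(\mathbb R^d)^{\mathbb N}\to\mathbb R^d$ with the following property. Every sequence $v=(v_n)$ has a subsequence along which $y\cdot v_n\to y\cdot\Lambda(v)$ for all $y$ such that $(y\cdot v_n)_n$ is bounded.

*Proof.* If $\liminf|v_n|<\infty$, a convergent subsequence can be extracted measurably [KS]. Let $\Lambda(v)$ be its limit. Otherwise, extract measurably a subsequence with $v_n/|v_n|\to e$. Every $y$ with $(y\cdot v_n)$ bounded is orthogonal to $e$. Projecting the subsequence onto $e^\perp$ therefore leaves $y\cdot v_n$ unchanged. Repeat in $e^\perp$. The procedure stops after at most $d$ projections. ∎

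Minimality of $\mathcal V(x)$ gives an induction principle: a property holds on $\mathcal V(x)$ if it holds for elementary portfolios and survives the limits in the definition. In this way we get $\lambda\mathcal V(x)\subset\mathcal V(\lambda x)$ for $\lambda\ge0$, and $c\cdot V_0=c\cdot x$ for $c\in C_0$. Applying the principle to one summand at a time gives $\mathcal V(x)+\mathcal V(y)\subset\mathcal V(x+y)$.

For a stopping time $\tau$, consider the map
$$V\mapsto V1_{[0,\tau]}-\ell_\tau(V_\tau)^-\,\mathbf 1\,1_{(\tau,T]}.$$
It preserves elementary portfolios and credit lines. It also preserves convergence in value, since pointwise convergence of linear forms on $C_t$ is uniform. Hence it preserves $\mathcal V(x)$. In particular,
$$V\in\mathcal V(x),\ V\succeq0\quad\Longrightarrow\quad V1_{[0,\tau]}\in\mathcal V(x). \tag{4}$$

## 4. Compactness and the proof of Theorem 2

Let $\mathcal Y$ be a countable family of local price systems containing:

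* the family given in Theorem 2;
* the systems of (A2), and $(0,T,Z)$;
* systems $(T,T,Y)$ whose terminal values span the linear hull of $K_T^*$.

Convergence of $Y\cdot V^n$ on $[\sigma,\rho]$ for all members of $\mathcal Y$ then implies convergence of $c\cdot V^n_t$ for all $t$ and $c\in C_t$.

Multiplying $Y$ on $[\sigma,\rho]$ by an $\mathcal F_\sigma$-measurable factor in $(0,1]$ does not affect the self-financing property. Since $Z_\sigma\in\operatorname{ri}K^*_\sigma$, we may therefore assume
$$Z_\sigma-Y_\sigma\in K_\sigma^*\quad\text{for all }(\sigma,\rho,Y)\in\mathcal Y.$$

Let $\mathcal W(x)$ be the set of $H\in\mathcal V(x)$ that are self-financing for all members of $\mathcal Y$. It is convex, and $\mathcal W(x)+y=\mathcal W(x+y)$. It contains the elementary portfolios, because for them
$$A_t-A_s-u\cdot(H_t-H_s)=-\sum_{s\le\sigma_i<t}(Y_{\sigma_i}+u)\cdot\xi_i\ge0.$$

Property (4) also holds for $\mathcal W(x)$. On $\{\tau\ge\sigma\}$, the cost process of $H'=H1_{[0,\tau]}$ is $A'_t=A_{t\wedge\tau}+Y_\tau\cdot H_\tau1_{\{t>\tau\}}$. For $s\le\tau<t$ and $u$ as in (3),
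$$A'_t-A'_s\ge(Y_\tau+u)\cdot H_\tau-u\cdot H_s\ge-u\cdot H_s=u\cdot(H'_t-H'_s).$$
The other cases are immediate.

Let $H\in\mathcal W(x)$ with $H\succeq0$, and put $z=Z_0\cdot x$. For $(\sigma,\rho,Y)\in\mathcal Y$ write $X=Y\cdot H$ and $M=\int_\sigma^\cdot H\,dY$. Ansel–Stricker, applied to $Z$, gives $EX_\sigma\le E[Z_\sigma\cdot H_\sigma]\le z$. Applied to $Y$, it shows that $X+A=X_\sigma+M$ is a nonnegative local martingale on $[\sigma,\rho]$. Thus, for stopping times $\sigma\le\theta\le\rho$ and $b>0$,
$$E[X_\theta+A_\theta]\le z,\qquad P\Big(\sup_{[\sigma,\rho]}X>b\Big)\le z/b. \tag{5}$$

The following lemma is the main analytic step. Its treatment of rare large jumps follows an idea of Delbaen and Schachermayer [DS].

**Lemma 6.** Let $H^n\in\mathcal W(x)$ with $H^n\succeq0$. Suppose that for each $(\sigma,\rho,Y)\in\mathcal Y$ there are stopping times $\sigma\le\theta_b\le\rho$, $b\in\mathbb N$, such that $P(\theta_b<\rho)\to0$ and
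$$(Y\cdot H^n)_{t-}\le b\quad\text{for all }n\text{ and all }t\in(\sigma,\theta_b].$$
Then suitable convex combinations of $(H^n)$ converge in value to some $H\in\mathcal W(x)$.

*Proof.* The hypotheses are stable under convex combinations. In Steps 1–3, fix $(\sigma,\rho,Y)$ and $b$, and put $\theta=\theta_b$. Define $X^n,M^n,A^n$ on $[\sigma,\theta]$ as above. Extend $M^n$ and $A^n$ by zero before $\sigma$ and as constants after $\theta$. Write $\|M\|=[M]_T^{1/2}$, a random seminorm.

*Step 1: a Cauchy sequence.* For $\sigma\le t<\theta$ we have $X^n_{t+}\le b$ and $X^n_t-X^n_{t+}=A^n_{t+}-A^n_t$. Hence
$$\sup X^n\le b+A^n_\theta+X^n_\theta,\qquad \sup|M^n|\le\sup X^n+A^n_\theta .$$
By (5) and Davis' inequality, $\sup_nE\|M^n\|<\infty$.

Apply Komlós to the variables $\|M^n\|$ and use the same weights for $H^n$. By the triangle inequality we may then assume $w=\sup_n\|M^n\|<\infty$ almost surely. The sequence $(M^n)$ is now bounded for the inner product $E\big[[M,N]_T/(1+w^2)\big]$, so it has Cauchy convex combinations. Passing to these, and then to a subsequence, we obtain
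$$\sum_n\|M^{n+1}-M^n\|<\infty\quad\text{a.s.} \tag{6}$$

*Step 2: the limiting integrand.* Let $\Gamma=\sum_i[Y^i]$, and let $\gamma$ be the positive semidefinite matrix with entries $d[Y^i,Y^j]/d\Gamma$. Then
$$\|M^n-M^m\|^2=\int_\sigma^\theta|\gamma^{1/2}(H^n-H^m)|^2\,d\Gamma .$$
By (6), for almost every $\omega$ the sequence $\gamma^{1/2}H^n$ converges on $(\sigma,\theta]$, both $d\Gamma$-almost everywhere and in $L^2(d\Gamma)$. The process $H=\Lambda((H^n)_n)$ is predictable, and Lemma 5 identifies the limit as $\gamma^{1/2}H$.

By Fatou's lemma, $E(\int_\sigma^\theta|\gamma^{1/2}H|^2d\Gamma)^{1/2}<\infty$. So $M=\int H1_{(\sigma,\theta]}\,dY$ is a well-defined martingale, $E\|M\|<\infty$, and $\|M^n-M\|\to0$ almost surely.

Passing to further convex combinations may change $\Lambda((H^n)_n)$. It does not change the limit of $\gamma^{1/2}H^n$, so it does not change $M$.

*Step 3: the defect is a decreasing process.* Put $L^n=M^n-M$. Since $X^n\ge0$ and $A^n$ is increasing, $\Delta M^n\ge-X^n_-\ge-b$ on $(\sigma,\theta]$. Therefore $\Delta L^n\ge-b-\|M\|$.

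Let $\beta_n=\inf\{t:[L^n]_t>1\}$, with $\inf\emptyset=\infty$. Then $P(\beta_n<\infty)\to0$. Let $B^{n,\pm}$ be the compensators of $(\Delta L^n_{\beta_n})^\pm1_{[\beta_n,T]}$. We have
$$\sup_nEB^{n,+}_T\le\sup_nE\|L^n\|<\infty,\qquad EB^{n,-}_T\le E\big[(b+\|M\|)1_{\{\beta_n<\infty\}}\big]\to0 .$$

Let $N^n$ be $L^n$ stopped strictly before $\beta_n$. Its canonical decomposition is
$$N^n=R^n-B^{n,+}+B^{n,-},$$
with $R^n$ a local martingale. The jumps of the predictable part are the predictable projections of those of $N^n$. Jensen's inequality therefore gives
$$E[R^n]_T\le4E[N^n]_T\le4E\big[1\wedge\|L^n\|^2\big]\to0 .$$
It follows that $L^n+B^{n,+}\to0$ uniformly in probability. Along a subsequence the convergence is almost surely uniform.

Now apply Helly–Komlós to $A^n$ and $B^{n,+}$, and Komlós to $X^n_\sigma$. After passing to convex combinations, $X^n_\sigma$ converges and there are increasing processes $A',B$ such that, almost surely,
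$$A^n_t\to A'_t,\qquad M^n_t\to M_t-B_t\qquad\text{for all }t. \tag{7}$$
In particular $X^n$ converges everywhere on $[\sigma,\theta]$.

*Step 4: conclusion.* Diagonalize over all members of $\mathcal Y$ and all $b$. Define $H=\Lambda((H^n)_n)$ from the final sequence. For each member of $\mathcal Y$, almost surely $\theta_b=\rho$ for some $b$. Hence $H^n\to H$ in value, and $H\in\mathcal V(x)$.

By Step 2 and localization, $H1_{(\sigma,\rho]}$ is $Y$-integrable. By (7), its cost process on $[\sigma,\theta_b]$ is $A=A'+B$.

It remains to check (3). Fix $\omega$, and $s<t\le\theta_b$, $u$, $\varepsilon$ as in (3). Inequality (3) for $H^n$ applies to both $u$ and $-\varepsilon u$. So $u\cdot(H^n_t-H^n_s)$ is bounded in $n$. Moreover $u\in\operatorname{span}K_s^*$, so $u\cdot H^n_s\to u\cdot H_s$. Thus $u\cdot H^n_t$ is bounded, and by Lemma 5 it tends to $u\cdot H_t$ along a subsequence. Passing to the limit along that subsequence gives
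$$u\cdot(H_t-H_s)\le A'_t-A'_s\le A_t-A_s.\qquad∎$$

Without an upper bound, even nonnegative martingales need not have convex combinations that converge at all times [CzS]. We therefore discard portfolios when they become too valuable and take two successive limits.

**Proposition 7.** Let $H^n\in\mathcal W(x)$ with $H^n\succeq0$. There is $H\in\mathcal W(x)$ such that, almost surely, for all $t$ and $c\in C_t$,
$$\liminf_n c\cdot H^n_t\le c\cdot H_t\le\limsup_n c\cdot H^n_t .$$

*Proof.* Enumerate $\mathcal Y$ as $(\sigma_k,\rho_k,Y^k)_{k\ge1}$ and put
$$\tau^{n,m}=T\wedge\inf\{t:\ t\in[\sigma_k,\rho_k]\text{ and }Y^k_t\cdot H^n_t>2^{k+m}\text{ for some }k\}.$$
These stopping times increase with $m$. By (5), $P(\tau^{n,m}<T)\le z2^{-m}$.

For fixed $m$, the processes $H^{n,m}=H^n1_{[0,\tau^{n,m}]}$ belong to $\mathcal W(x)$. They satisfy the hypothesis of Lemma 6, since $(Y^k\cdot H^{n,m})_-\le2^{k+m}$ on $(\sigma_k,\rho_k]$. By Lemma 6, Komlós and diagonalization, there are convex weights $(\mu^n_j)_{j\ge n}$ such that, for every $m$,
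$$\sum_j\mu^n_jH^{j,m}\to G^m\in\mathcal W(x)\ \text{ in value},\qquad \sum_j\mu^n_j1_{\{\tau^{j,m}<T\}}\to p_m\ \text{ a.s.}$$
Since $Ep_m\le z2^{-m}$, we have $p_m\to0$ almost surely. Also $G^{m+1}\succeq G^m\succeq0$. On $\{p_m<1\}$,
$$(1-p_m)\liminf_nc\cdot H^n_t\le c\cdot G^m_t\le\limsup_nc\cdot H^n_t . \tag{8}$$

For $(\sigma,\rho,Y)\in\mathcal Y$, put $\theta_b=\rho\wedge\inf\{t\ge\sigma:\sup_mY_t\cdot G^m_t>b\}$. Monotonicity in $m$ and (5) give $P(\theta_b<\rho)\le z/b$. So Lemma 6 applies to $(G^m)$ and yields a limit $H\in\mathcal W(x)$. By monotonicity, $G^m$ itself converges to $H$ in value. Let $m\to\infty$ in (8). ∎

**Proof of Theorem 2.** Consider the members of $\mathcal V(x)$ that have the same value as a member of $\mathcal W(x)$. They include the elementary portfolios. Suppose such processes $V^n\succeq-a\mathbf 1$ converge in value to $V$, and let $H^n\in\mathcal W(x)$ have the same value as $V^n$. Proposition 7, applied to $H^n+a\mathbf 1$, gives a member of $\mathcal W(x)$ with the same value as $V$. The induction principle finishes the proof. ∎

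Consequently, Proposition 7 also holds with $\mathcal V$ in place of $\mathcal W$.

## 5. Proof of Theorem 1

We first reduce to countably many exercise dates. Say that a countable family $(\tau_j)$ of stopping times *determines* $\vartheta$ if it contains $\mathbb T$ and has the following property. For each stopping time $\tau$, almost surely, for every $\varepsilon>0$ there is $j$ with
$$\tau\le\tau_j\le\tau+\varepsilon,\qquad|\vartheta_{\tau_j}-\vartheta_\tau|\le\varepsilon .$$
This is a one-sided form of Doob's optional separability [Do]. The family $\mathbb T$ determines every right-continuous process.

**Lemma 8.** Every optional $\vartheta$ has a determining family. If $(\tau_j)$ determines $\vartheta$, $V\in\mathcal V(x)$, and $V_{\tau_j}-\vartheta_{\tau_j}\in K_{\tau_j}$ for all $j$, then $V\succeq\vartheta$.

*Proof.* Fix $r\in\mathbb T$ and an open ball $O$ with rational centre and radius. For a stopping time $\tau$, let $\hat\tau=\tau$ on $\{\tau\le r,\ \vartheta_\tau\in O\}$ and $\hat\tau=-1$ elsewhere. Let $g$ be the essential supremum of all the $\hat\tau$.

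Choose countably many $\tau_j$ such that $\sup_j\hat\tau_j=g$ and $\bigcup_j\{\hat\tau_j=g\}$ is the essential union of all the events $\{\hat\tau=g\}$. For any $\tau$, almost surely some $j$ satisfies $\hat\tau_j\ge\hat\tau$; consider $\{\hat\tau<g\}$ and $\{\hat\tau=g\}$ separately. The union of these families over $r$ and $O$, together with $\mathbb T$, determines $\vartheta$.

For the second claim we may assume $V\in\mathcal W(x)$, by Theorem 2. Let $\tau$ be a stopping time and let $(\sigma_k,\rho_k,Y^k)$ be a system from (A2). By (2), $Y^k\cdot V$ is upper semicontinuous from the right on $[\sigma_k,\rho_k)$. On $\{\sigma_k\le\tau<\rho_k\}$, choose pathwise dates $\tau_j\ge\tau$ with $(\tau_j,\vartheta_{\tau_j})\to(\tau,\vartheta_\tau)$. Then
$$Y^k_\tau\cdot V_\tau\ge\limsup Y^k_{\tau_j}\cdot V_{\tau_j}\ge\lim Y^k_{\tau_j}\cdot\vartheta_{\tau_j}=Y^k_\tau\cdot\vartheta_\tau .$$
By (A2), $V_\tau-\vartheta_\tau\in K_\tau$ on $\{\tau<T\}$. On $\{\tau=T\}$ this is assumed. The optional section theorem gives $V\succeq\vartheta$. ∎

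**Necessity of (D).** For an elementary $V$, condition (1) gives
$$E\sum_j\zeta_j\cdot(V_{\tau_j}-x)=\sum_iE\Big[\xi_i\cdot\sum_j\zeta_j1_{\{\tau_j>\sigma_i\}}\Big]\le0 .$$
By Fatou's lemma this inequality survives limits in value under a common credit line. It therefore holds on $\mathcal V(x)$. If $V\succeq\vartheta$, (D) follows.

**Sufficiency of (D).** Adding $a\mathbf 1$ to $x$ and $\vartheta$, we may assume $\vartheta\succeq0$. Fix a family $(\tau_j)$ determining $\vartheta$, equal to $\mathbb T$ if $\vartheta$ is right-continuous.

Let $\mathbb L^\infty$ be the space of uniformly bounded sequences $f=(f_j)$ of $\mathcal F_{\tau_j}$-measurable random vectors. It is the $L^\infty$-space of a finite measure on $\Omega\times\mathbb N$. Its predual consists of the sequences $\zeta$ with $\sum_jE|\zeta_j|<\infty$. Consider the convex cone
$$\mathcal C=\{f\in\mathbb L^\infty:\text{ there is }V\in\mathcal V(0)\text{ with }V_{\tau_j}-f_j\in K_{\tau_j}\text{ for all }j\}.$$

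*The cone $\mathcal C$ is weak-star closed.* By the Krein–Šmulian theorem it suffices to treat a sequence $f^n\in\mathcal C$, bounded by a constant $b$, that converges almost surely to $f$. Let $V^n$ be corresponding portfolios. Lemma 8, applied to the constant process $-b\mathbf 1$, gives $V^n\succeq-b\mathbf 1$. Proposition 7, applied to $V^n+b\mathbf 1$, then gives $V\in\mathcal V(0)$ with $c\cdot V_{\tau_j}\ge c\cdot f_j$ for all $j$ and $c\in C_{\tau_j}$. So $f\in\mathcal C$.

*Every $\zeta$ in the polar of $\mathcal C$ is a dual system.* Test $\zeta$ against a sequence whose only nonzero entry is a bounded selection of $-K_{\tau_j}$. This gives $\zeta_j\in K^*_{\tau_j}$. Next test it against $f_j=\xi1_{\{\tau_j>\sigma\}}$, where $\xi$ is a bounded $\mathcal F_\sigma$-measurable selection of $-K_\sigma$. This gives (1).

Let $\vartheta^n=\vartheta1_{\{|\vartheta|\le n\}}$. Since $\vartheta\succeq\vartheta^n\succeq0$, (D) and the bipolar theorem give $(\vartheta^n_{\tau_j}-x)_j\in\mathcal C$. So some $V^n\in\mathcal V(x)$ dominates $\vartheta^n$ at every $\tau_j$. By Lemma 8, $V^n\succeq0$. Proposition 7 now gives $V\in\mathcal V(x)$ dominating $\vartheta$ at every $\tau_j$. By Lemma 8 again, $V\succeq\vartheta$. ∎

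## 6. Concrete markets

### Proof of Proposition 4

*Cases (a) and (b).* Conditions (A1) and (A2) are invariant under equivalent changes of measure: divide by the density process. In case (a) we may therefore assume $Z=(1,S)$, where $S$ is a martingale.

Let $\Sigma$ be a countable family of stopping times containing $\mathbb T$ and exhausting the jumps of $(Z,C)$. For $\sigma\in\Sigma$, $r\in\mathbb T$ and $u\in\mathbb Q^d$, put
$$\rho=\sigma\vee r,\qquad F_r=\{Z_s+u\in K_s^*\text{ for all }s\in[\sigma,\rho]\},\qquad Y_t=Z_t+P(F_r\mid\mathcal F_t)\,u .$$
This is a local price system. Indeed, at each $t\in[\sigma,\rho]$, either $Z_t+u\in K_t^*$ and convexity applies, or the conditional probability is zero.

Call $(\sigma,u)$ *good* at $t<T$ if $\sigma\le t$ and $Z+u\in K^*$ on $[\sigma,t+\varepsilon]$ for some $\varepsilon>0$. The following rational vectors $u$ are good at $t$ for a suitable $\sigma\in\Sigma$.

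* In (b): every $u$ with $Z_t+u\in\operatorname{int}K_t^*$.
* In (a): every $u$ with zero cash component, with $u^i=0$ when $\underline S^i_t=\overline S^i_t$, and with $\underline S^i_t<S^i_t+u^i<\overline S^i_t$ otherwise.

To see this, take $\sigma=t$ if $t$ is zero or a jump time, and a slightly smaller rational otherwise. In both cases the corresponding vectors $Z_t+u$ generate $K_t^*$ as a closed cone.

Let $\tau$ be a stopping time and put $r_n=T\wedge2^{-n}(\lfloor2^n\tau\rfloor+1)$. The event that $(\sigma,u)$ is good at $\tau$ belongs to $\mathcal F_\tau$. On it, $1_{F_{r_n}}\to1$, and hence $P(F_{r_n}\mid\mathcal F_\tau)\to1$. Since $r_n$ is $\mathcal F_\tau$-measurable and exceeds $\tau$ there, $Z_\tau+u$ is a limit of values $Y_\tau$ of our systems with $\sigma\le\tau<\rho$. So (A2) holds at $\tau$ on $\{\tau<T\}$. The set where (A2) fails is optional, so it is evanescent by the section theorem.

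*Case (c).* For $\alpha\in\mathbb Q^d_+$ and $r\in\mathbb T$, take $\sigma=r$, $\rho=T\wedge\inf\{t\ge r:\alpha\notin\mathcal A_t\}$, and $Y=1_{\{\alpha\in\mathcal A_r\}}\,\alpha\odot Z$ from time $r$ on. By continuity of $\lambda$, this is a local price system.

Fix $(\omega,t)$ with $t<T$. Since $\mathbf 1\in\operatorname{ri}\mathcal A_t$, the cone $\mathcal A_t$ lies in the rational subspace
$$\{\alpha:\alpha^i=\alpha^j\text{ whenever }\lambda^{ij}_t=0\}.$$
Adding $\varepsilon\mathbf 1$ to a point of $\mathcal A_t$ makes all the other constraints strict. So the rational points of this subspace that satisfy those constraints strictly are dense in $\mathcal A_t$. Each of them lies in $\mathcal A_s$ for all $s$ near $t$. This proves (A2). ∎

### Stock markets

In (a), choose the measure so that $Z=(1,S)$. Suppose also that $S^i_{t-}\in\operatorname{ri}[\underline S^i_{t-},\overline S^i_{t-}]$ for all $t>0$. By Theorem 2, the hedge can be taken as $(\varphi^0,\varphi)$, with $\varphi$ an $S$-integrable process and
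$$\varphi^0_t+\varphi_t\cdot S_t=Z_0\cdot x+\int_0^t\varphi\,dS-A_t,$$
$$A_t-A_s\ge\sum_i\Big[(\varphi^i_t-\varphi^i_s)^+\inf_{[s,t)}(\overline S^i-S^i)+(\varphi^i_t-\varphi^i_s)^-\inf_{[s,t)}(S^i-\underline S^i)\Big]. \tag{9}$$
Indeed, each infimum is attained at a value or at a left limit, so the two infima for stock $i$ vanish together. Thus (3) applies with $u^i$ equal to the first infimum or to minus the second.

Summing (9) over partitions shows that every purchase and sale is charged at least its quoted cost. It also shows that $\varphi^i$ has finite variation on intervals where the $i$th spread is bounded away from zero. This way of accounting for costs is that of [KM].

One cannot simply define portfolios by (9). Let $B$ be a Brownian motion stopped at $\pm\frac12$. Take bid and ask prices $1\mp|B|$, $S=1$, and $\varphi=-\varphi^0=\operatorname{sign}B$. Then (9) holds with $A=0$. But $Y=(1,1+B)$ is a price system, and $Y\cdot(\varphi^0,\varphi)=|B|$. So this position, viewed as a claim, violates (D) with $x=0$. By Tanaka's formula, the cost missed by (9) is a local time. This behaviour is excluded by assumption in [KM, Kü]. The class $\mathcal V$ accounts for it automatically.

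### Efficient friction

In (b), suppose as in [CS, BC] that also $Z_{t-}\in\operatorname{int}K^*_{t-}$. Then every $V\in\mathcal V(x)$ is self-financing in the classical sense: it has finite variation, and $y\cdot(V_t-V_s)\le0$ for all $y\in\bigcap_{s\le r<t}K_r^*$.

To prove this, apply Theorem 2 to $Z$, noting that here $H=V$. On each path there is $\varepsilon>0$ such that $K_r^*$ contains the closed $\varepsilon$-ball around $Z_r$ for all $r$. So (3) gives $\varepsilon|V_t-V_s|\le A_t-A_s$. Integration by parts for predictable finite variation processes [CzS] then gives $A=-\int Z\,dV$, the integral being the limit of left-endpoint Riemann sums.

Fix $\delta\in(0,1)$. Partition $[s,t]$ so that $Z$ oscillates by at most $\delta\varepsilon$ on each $[t_{l-1},t_l)$. On that interval (3) applies with $u=(1-\delta)(y-Z_{t_{l-1}})$. Summing and refining the partition gives
$$A_t-A_s\ge(1-\delta)\big(y\cdot(V_t-V_s)+A_t-A_s\big).$$
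Let $\delta\to0$.

### Constant costs, some of them zero

In Kabanov's model with constant costs, the theorem can be stated without any closure operation.

**Corollary 9.** In (c), let $\lambda$ be constant, so that $\mathcal A_t=\mathcal A$. Theorem 1 remains true when $\mathcal V(x)$ is replaced by the class of predictable $H$ such that, for every $\alpha\in\mathcal A$, $H$ is $(\alpha\odot Z)$-integrable and
$$A^\alpha=(\alpha\odot Z_0)\cdot x+\int H\,d(\alpha\odot Z)-(\alpha\odot Z)\cdot H$$
is increasing with $A^\alpha_0=0$.

*Proof.* Under (D), Theorems 1 and 2 supply such a hedge; use the finitely many generators of $\mathcal A$.

Conversely, let $H\succeq\vartheta$ belong to this class. We may assume $\vartheta\succeq0$. Given a dual system, let $Y$ be the càdlàg semimartingale defined by the left side of (1). Choose a basis $e^1,\dots,e^p\in\mathcal A$ of $\operatorname{span}\mathcal A$. Put $Z^k=e^k\odot Z$ and $I^k=\int H\,dZ^k$. Then $Y=\sum_k\alpha_kZ^k$ for semimartingales $\alpha_k$ with $\sum_k\alpha_ke^k\in\mathcal A$. Integration by parts gives
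$$Y\cdot H=Y_0\cdot x+J-\sum_k\int\alpha_k\,dA^{e^k},$$
$$J=\sum_k\Big(\int\alpha_{k-}\,dI^k+\int(Z^k_-\cdot H)\,d\alpha_k+[\alpha_k,I^k]\Big).$$
The subtracted term is nonnegative, because its Riemann sums are. Hence $J\ge-Y_0\cdot x$.

On the predictable set $\{|H|\le n\}$, the product rule gives $dJ=H\,dY$. So $\int1_{\{|H|\le n\}}dJ$ is a local martingale minus the increasing process
$$\sum_{0<\tau_j\le t}\zeta_j\cdot H_{\tau_j}1_{\{|H_{\tau_j}|\le n\}} .$$
Thus $J$ is a $\sigma$-supermartingale bounded below, hence a supermartingale [Kal, Proposition 3.1]. Its Doob–Meyer compensator has expectation at most $Y_0\cdot x$. Letting $n\to\infty$ gives $E\sum_{\tau_j>0}\zeta_j\cdot H_{\tau_j}\le Y_0\cdot x$. The terms with $\tau_j=0$ equal $\zeta_j\cdot x$, and (D) follows. ∎

## 7. When ordinary stopping times suffice

The idea is to simulate randomized exercise using Brownian increments over very short intervals. This device is familiar from stochastic control. Here the price system must also stay inside the cones during the simulation.

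**Proof of Theorem 3.** Theorem 1 applies, by Proposition 4(b). A local price system $(0,\tau,Y)$ gives the one-date dual system $(\tau,Y_\tau)$, so (D) implies (S).

Conversely, assume (S). We may assume $\vartheta\succeq0$. We must prove (D) for a dual system $(t_j,\zeta_j)$ whose dates enumerate $\mathbb T$. It suffices to do so after adding $\varepsilon2^{-j}Z_{t_j}$ to each $\zeta_j$. We may thus assume that $\zeta_j\in\operatorname{int}K^*_{t_j}$, and that the process in (1) lies in $\varepsilon'Z_t+K_t^*$ for $t<T$, for a constant $\varepsilon'>0$.

*Finitely many dates.* Keep finitely many dates $0=s_0<\dots<s_N=T$, and call their weights $\eta_0,\dots,\eta_N$. Put $U^j_t=E[\sum_{l\ge j}\eta_l\mid\mathcal F_t]$ and
$$G=\{U^j_t\in\operatorname{int}K_t^*\text{ for all }t\in[s_{j-1},s_j],\ 1\le j\le N\}.$$
All martingales are continuous. So, on each path, the distance from $\varepsilon'Z_t+K_t^*$ to the boundary of $K_t^*$ is bounded away from zero. Doob's inequality, applied to the sum of the omitted $|\zeta_j|$, shows that $P(G)\to1$ as the finite set increases to $\mathbb T$. Fix a finite set with $P(G)>0$.

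*Simulation.* For small $\delta>0$, let $\mathcal G_\delta$ be generated by the increments of the Brownian motion $W$ outside the windows $[s_j,s_j+\delta]$, $j<N$. These $\sigma$-fields increase to $\mathcal F_T$ as $\delta\downarrow0$. The vectors $\eta_j^\delta=E[\eta_j\mid\mathcal G_\delta]$ are $\mathcal F_{s_j}$-measurable and converge to $\eta_j$ in $L^1$. The corresponding martingales $U^{j,\delta}$ converge to $U^j$ uniformly in probability.

Let $G_\delta$ be the event that $\eta_j^\delta\in K_t^*$ on $[s_j,s_j+\delta]$ for all $j<N$, and that $U^{j,\delta}_t\in K_t^*$ on $[s_{j-1},s_j]$ for all $j\ge1$. Then $P(G\setminus G_\delta)\to0$.

Let $I$ be the first $j<N$ with $W^1_{s_j+\delta}>W^1_{s_j}$, and let $I=N$ if there is none. The variable $I$ is independent of $\mathcal G_\delta$, and $p_j=P(I=j)>0$ does not depend on $\delta$. Put $\theta=(s_I+\delta)\wedge T$ and
$$Y_t=E[\eta^\delta_I/p_I\mid\mathcal F_t]=\sum_j\frac{P(I=j\mid\mathcal F_t)}{p_j}\,E[\eta_j^\delta\mid\mathcal F_t].$$
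The second equality uses independence of the increments inside and outside the windows.

For $j<N$ and $t\in[s_j,s_{j+1}]$, on $\{I\ge j\}$, this formula reads
$$Y_t=\frac{P(I=j\mid\mathcal F_t)}{p_j}\,\eta_j^\delta+\frac{P(I>j\mid\mathcal F_t)}{P(I>j)}\,U^{j+1,\delta}_t .$$
The first term vanishes when $s_j+\delta<t\le\theta$. So on $G_\delta$ we have $Y_t\in K_t^*$ for all $t\le\theta$. For small $\delta$, $P(G_\delta)>0$, so the deterministic vector $Y_0=E\sum_j\eta_j$ lies in $K_0^*$.

Put $\tau=\theta\wedge\inf\{t:Y_t\notin K_t^*\}$. By continuity, $(0,\tau,Y)$ is a local price system, and $\tau=\theta$ on $G_\delta$. Since $\vartheta\succeq0$, (S) gives, for every $n$,
$$x\cdot E\sum_j\eta_j\ge\sum_jE\Big[\frac{1_{\{I=j\}}}{p_j}\,1_{G\cap G_\delta}\,\big(n\wedge(\eta_j^\delta\cdot\vartheta_{(s_j+\delta)\wedge T})\big)\Big].$$

For every integrable $\mathcal F_T$-measurable $f$ we have $E[1_{\{I=j\}}f]\to p_jEf$, because $E[f\mid\mathcal G_\delta]\to f$ in $L^1$. Letting $\delta\to0$ and then $n\to\infty$ yields
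$$x\cdot E\sum_j\eta_j\ge E\Big[1_G\sum_j\eta_j\cdot\vartheta_{s_j}\Big].$$
Let the finite set increase to $\mathbb T$. Fatou's lemma gives (D). ∎

With constant costs as in Corollary 9, a price system on $[0,\tau]$ extends to $[0,T]$: write $Y_\tau=\alpha\odot Z_\tau$ and continue with $\alpha\odot Z$. Condition (S) is then exactly the formula that [BT] showed to fail in discrete time. In particular, that formula holds for continuous claims in the Black–Scholes model with positive transaction costs.

**Example: efficient friction cannot be dropped.** Let $W$ be one-dimensional, $T=3$, $S_t=e^{W_t-t/2}$ and $Z=(1,S,1,S)$. In model (c), let exchanges be free within $\{1,2\}$ and within $\{3,4\}$. Between the two groups let $1+\lambda^{ij}_t=2+(t\wedge1)$. Let $\vartheta$ interpolate linearly between
$$\vartheta_0=\vartheta_1=2e_1,\qquad\vartheta_2=0,\qquad\vartheta_3=e_3,$$
where the $e_i$ are the unit vectors, and take $x=2e_1$.

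A price system on $[0,\tau]$ has the form $(\alpha,\alpha S,\beta,\beta S)$. The martingale property forces $[\alpha,S]=[\beta,S]=0$. By martingale representation, $\alpha$ and $\beta$ are constant. The constraint at time zero gives $\beta\le2\alpha$. Hence $Y_\tau\cdot\vartheta_\tau\le2\alpha=Y_0\cdot x$, and (S) holds.

On the other hand, the weights $Z_1$ at date $1$ and $(1,1,3,3)\odot Z_3$ at date $3$ form a dual system. For this system (D) would say $2+3\le4$. So $x$ does not superhedge $\vartheta$. When free and costly exchanges coexist, the dual systems of Theorem 1 can be needed even for continuous data in a Brownian filtration.
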